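\documentclass{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\title{Cusp cross-sections with a unique arithmetic commensurability class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCoy and Sell proved that in each dimension $n\geq 32$ some orientable flat manifold is a cusp cross-section in exactly one commensurability class of arithmetic hyperbolic manifolds. We give a short proof which works for all $n\geq 20$. A single formula defines the manifolds in every dimension, and the only number theory needed to find their holonomy forms is Lagrange's four-square theorem.

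A separate argument gives examples in dimensions $9$, $11$, $15$ and $19$, leaving only dimensions $7$ and $8$ open.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this note is to give a simple construction of flat manifolds which, when they bound a cusp of an arithmetic hyperbolic manifold, determine its commensurability class. Long and Reid \cite{LongReid}, together with McReynolds \cite{McReynolds}, realized every compact flat manifold as a cusp cross-section in some arithmetic commensurability class. Sell \cite{Sell} found that the class cannot always be prescribed, and McCoy and Sell \cite{MS24} then described the possible classes in terms of the rational quadratic forms preserved by the holonomy.

Following \cite{MS25}, a compact flat $n$-manifold has the \emph{UCC property} if exactly one commensurability class of arithmetic hyperbolic $(n+1)$-manifolds contains it as a cusp cross-section. The main theorem of that paper \cite[Theorem~1.1]{MS25} provides orientable examples for all $n\geq 32$. We prove it in the following stronger form.

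\begin{theorem}\label{thm:main}
In every dimension $n\geq 20$ there is an orientable flat manifold with the UCC property. Its commensurability class is the one defined by
\[
q_0=x_1^2+\dots+x_{n+1}^2-x_{n+2}^2.
\]
\end{theorem}

The proof in \cite{MS25} uses a different construction for each residue of $n$ modulo $4$, and identifies the holonomy forms by computing discriminants and Hasse--Witt invariants. The hardest case is $n\equiv 3\bmod 4$. It combines a quotient by the quaternion group, two copies of a cover of a manifold with holonomy $(\Z/3\Z)^3$, and the Hantzsche--Wendt manifold. Here all residues are treated at once by formula \eqref{eq:gamma} below, and no local invariants appear.

We borrow two ideas from \cite[Sections~5 and~6]{MS25}. One is to permute four copies of a flat manifold, so that holonomy forms contain a fourfold sum $h^{\oplus 4}$. The other is to use the order three symmetry of the Hantzsche--Wendt manifold for three leftover dimensions. The saving comes from how the copies are permuted: an element $(\lambda_1,\dots,\lambda_4)$ of a fourth power of a Bieberbach group is followed through a cyclic shift by $\sum\phi(\lambda_i)$ places, where $\phi$ is a homomorphism to $\Z/12\Z$. This makes the action free, and it lets any one factor move while any other stays fixed, which forces invariant forms to split.

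Our second result is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:small}
The conclusion of Theorem~\ref{thm:main} also holds for $n=9$, $11$, $15$ and $19$.
\end{theorem}

\subsection*{Proof of Theorems~\ref{thm:main} and~\ref{thm:small}}
By Proposition~\ref{prop:criterion}, it is enough to find an orientable flat $n$-manifold whose holonomy forms are all projectively equivalent to a sum of $n$ squares. Proposition~\ref{prop:main} does this for $n\geq 20$, and Lemmas~\ref{lem:eleven} and~\ref{lem:nine} do it in the four smaller dimensions.

\subsection*{Remaining dimensions}
McCoy and Sell have orientable examples whenever $n\geq 10$ and $n\not\equiv 3\bmod 4$, and they ask about $n=7,8,9,11,15,19,23,27$ and $31$ \cite[Section~1]{MS25}. Adding our examples to theirs, orientable flat manifolds with the UCC property exist for all $n\geq 9$. Dimensions up to six are settled by Grimbert, McCoy and Sell \cite{GMS}, so two cases are left.

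\begin{question}
Is there a flat manifold with the UCC property in dimension $7$ or $8$?
\end{question}

\section{Preliminaries}
\subsection{Rational quadratic forms}
We write $\langle d_1,\dots,d_n\rangle$ for the form $\sum d_ix_i^2$, write $I_n$ for $\langle 1,\dots,1\rangle$, and use $\cong$ for equivalence over $\Q$. The bilinear form of $f$ is denoted $f(u,v)$. Forms $f$ and $g$ are \emph{projectively equivalent} if $mf\cong g$ for some $m\in\Q_{>0}$. The next lemma is classical.

\begin{lemma}\label{lem:four}
If $h$ is a positive definite rational form of rank $k$ and $m\in\Q_{>0}$, then $mI_r\oplus h^{\oplus 4}$ is projectively equivalent to $I_{r+4k}$.
\end{lemma}
\begin{proof}
After dividing by $m$ and diagonalizing $h$, we need only show that $dI_4\cong I_4$ for $d\in\Q_{>0}$. By Lagrange's theorem $d=|\alpha|^2$ for a rational quaternion $\alpha$, and then $d|x|^2=|\alpha x|^2$ for all rational quaternions $x$.
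\end{proof}

\subsection{Holonomy forms}
Let $B$ be a compact flat manifold and $T\leq\pi_1(B)$ its translation subgroup. The \emph{holonomy representation} is the conjugation action of $\pi_1(B)$ on $T\otimes\Q$. A \emph{holonomy form} is a positive definite rational form preserved by this action.

By a \emph{Bieberbach group} of dimension $n$ we mean a subgroup $\Gamma\leq GL_n(\Q)\ltimes\Q^n$ which acts freely on $\R^n$ and whose translations form a rank $n$ lattice of finite index in $\Gamma$. Then $\R^n/\Gamma$ is a compact flat manifold, and its holonomy representation sends $\gamma\in\Gamma$ to its linear part $\bar\gamma$. It is orientable exactly when $\det\bar\gamma=1$ for all $\gamma$.

The \emph{Hantzsche--Wendt group} $G$ is the $3$-dimensional Bieberbach group generated by
\begin{align*}
a(x,y,z)&=(x+\tfrac12,\ \tfrac12-y,\ -z),\\
b(x,y,z)&=(-x,\ y+\tfrac12,\ \tfrac12-z),\\
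c(x,y,z)&=(\tfrac12-x,\ -y,\ z+\tfrac12).
\end{align*}
Its translation lattice is $\Z^3=\langle a^2,b^2,c^2\rangle$, we have $abc=1$, and it has the standard presentation (see \cite[Chapter~13]{Passman})
\begin{equation}\label{eq:HW}
G=\langle a,b\mid ab^2a^{-1}b^2,\ ba^2b^{-1}a^2\rangle .
\end{equation}
Conjugation by $(x,y,z)\mapsto(z,x,y)$ permutes $a,b,c$ cyclically.

\subsection{Arithmetic hyperbolic manifolds}
Every non-compact arithmetic hyperbolic $(n+1)$-manifold comes from a subgroup of $O(q;\R)$ commensurable with $O(q;\Z)$, where $q$ is a rational form of signature $(n+1,1)$. Projectively equivalent forms define the same commensurability class. For both facts see \cite[Section~4]{MS24}.

\begin{theorem}[\cite{LongReid,McReynolds}]\label{thm:LRM}
Every compact flat $n$-manifold with $n\geq 2$ is diffeomorphic to a cusp cross-section of an arithmetic hyperbolic $(n+1)$-manifold.
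\end{theorem}

The following criterion is a special case of \cite[Theorem~1.1]{MS24}, which is also the starting point of \cite{MS25}. We recall the argument for completeness.

\begin{prop}\label{prop:criterion}
Let $B$ be a compact flat $n$-manifold, $n\geq 3$, whose holonomy forms are all projectively equivalent to $I_n$. Then $B$ has the UCC property, and its class is the one defined by $q_0$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:LRM}, $B$ occurs in at least one class. Suppose that it occurs in the class defined by $q$. The cusp group $\pi_1(B)\leq O(q;\R)$ fixes a null vector $u$, and a finite-index subgroup $T'$ of its translation subgroup $T$ consists of integer matrices. For $1\neq t\in T'$ the image of $(t-1)^2$ is $\R u$, so we may take $u$ to be rational. Hence $q\cong f\oplus\langle 1,-1\rangle$, where $f$ is the positive definite form induced by $q$ on $u^\perp/u$.

Choose a rational vector $w$ with $q(u,w)=1$. The map $t\mapsto tw-w$ is the usual $\pi_1(B)$-equivariant embedding of $T$ as a lattice in $u^\perp/u$. It sends $T'$ to rational vectors, so it identifies $T\otimes\Q$ with the rational points of $u^\perp/u$. Thus $f$ is a holonomy form, and $mf\cong I_n$ for some $m\in\Q_{>0}$. Since $\langle m,-m\rangle$ and $\langle 1,-1\rangle$ are both equivalent to the form $xy$, we get $mq\cong q_0$.
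\end{proof}

\section{The UCC property in dimensions \texorpdfstring{$n\geq 20$}{n>=20}}
Write $n=4k+r$ with $k\geq 5$ and $0\leq r\leq 3$. We need one group of dimension $k$ and one of dimension $r$. The first is a toral extension of $G$ in the sense of Auslander and Vasquez \cite{Vasquez}.

\begin{lemma}\label{lem:Lambda}
There are a $k$-dimensional Bieberbach group $\Lambda$ and a surjective homomorphism $\phi:\Lambda\to\Z/12\Z$ such that
\begin{enumerate}[(i)]
\item\label{it:nofix} no non-zero vector is fixed by all the linear parts $\bar\lambda$, and
\item\label{it:det} $\det\bar\lambda=(-1)^{k\phi(\lambda)}$ for all $\lambda\in\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the lattice
\[
L=\bigl(\Z^3/\Z(1,1,1)\bigr)\oplus\Z^{k-5}.
\]
Let $a$ and $b$ act on the first summand by the transpositions $(1\,2)$ and $(2\,3)$, and let both act on the second by $-1$. These are involutions, so by \eqref{eq:HW} they define an action of $G$, and its image is finite. Let $\Lambda=L\rtimes G$ act on $\R^3\times(L\otimes\R)$ by $(\ell,g)(x,y)=(gx,gy+\ell)$. This action is free because $G$ acts freely on $\R^3$, so $\Lambda$ is a Bieberbach group of dimension $k$. The linear parts of $a$ and $b$ have no common non-zero fixed vector in $\R^3$ or in either summand of $L\otimes\R$, which gives \eqref{it:nofix}.

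Define $\phi$ on $G$ and on $L$ by
\[
\phi(a)=\phi(b)=3,\qquad \phi\bigl([\ell_1,\ell_2,\ell_3],\ell'\bigr)=4(\ell_1+\ell_2+\ell_3).
\]
The first rule respects \eqref{eq:HW}, since each relator has total exponent $4$. The second is well defined modulo $12$ and is $G$-invariant. Together they give a homomorphism on $\Lambda$, which is onto because its image contains $3$ and $4$. Finally, \eqref{it:det} holds on generators: both sides equal $1$ on $L$ and equal $(-1)^k$ on $a$ and $b$.
\end{proof}

\begin{lemma}\label{lem:N}
There are an orientation-preserving $r$-dimensional Bieberbach group $N$ and a matrix $\tau\in SL_r(\Z)$ normalizing $N$, with $\tau^{12}=1$, such that every quadratic form preserved by $\tau$ and by the linear parts of $N$ is a multiple of $I_r$.
\end{lemma}
\begin{proof}
For $r\leq 1$ take $N=\Z^r$ and $\tau=1$. For $r=2$ take $N=\Z^2$ and let $\tau$ be a quarter turn. For $r=3$ take $N=G$ and $\tau(x,y,z)=(z,x,y)$. In this last case $\bar a$ and $\bar b$ force the form to be diagonal, and $\tau$ forces its entries to agree.
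\end{proof}

We can now define the manifolds. Given any $\delta\in N$ and $\lambda_1,\dots,\lambda_4\in\Lambda$, put
\[
j=\phi(\lambda_1)+\dots+\phi(\lambda_4)\in\Z/12\Z
\]
and define an affine map of $\R^n=\R^r\times(\R^k)^4$ by
\begin{equation}\label{eq:gamma}
\gamma(y,x_1,\dots,x_4)=\bigl(\delta\tau^jy,\ \lambda_1x_{1+j},\ \dots,\ \lambda_4x_{4+j}\bigr),
\end{equation}
with subscripts read modulo $4$. Let $\Gamma$ be the set of all these maps.

\begin{prop}\label{prop:main}
The set $\Gamma$ is a Bieberbach group. The flat manifold $\R^n/\Gamma$ is orientable, and its holonomy forms are all projectively equivalent to $I_n$.
\end{prop}
\begin{proof}
The composite $\gamma\gamma'$ has the form \eqref{eq:gamma} with parameters $\delta\tau^j\delta'\tau^{-j}$ and $\lambda_i\lambda'_{i+j}$, and with shift $j+j'=\sum\phi(\lambda_i\lambda'_{i+j})$. Given $\gamma$, we can choose $\delta'$ and the $\lambda'_i$ to make these parameters trivial. So $\Gamma$ is a group. The elements with $j=0$ form a subgroup which has finite index both in $\Gamma$ and in $N\times\Lambda^4$. Hence the translations in $\Gamma$ form a rank $n$ lattice of finite index.

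\emph{The action is free.} Suppose that $\gamma$ fixes $(y,x_1,\dots,x_4)$, so that $x_i=\lambda_ix_{i+j}$ for all $i$. For each cycle of the permutation $i\mapsto i+j$, the product $\lambda_i\lambda_{i+j}\lambda_{i+2j}\cdots$ taken once around the cycle fixes $x_i$, and is therefore trivial. Applying $\phi$ and summing over the cycles gives $j=0$ in $\Z/12\Z$. But then $\delta$ fixes $y$ and each $\lambda_i$ fixes $x_i$, so $\gamma=1$.

\emph{The quotient is orientable.} Shifting four $k$-dimensional blocks by $j$ places has determinant $(-1)^{kj}$. By Lemma~\ref{lem:Lambda}\eqref{it:det} we also have $\prod\det\bar\lambda_i=(-1)^{kj}$. As $\delta\tau^j$ preserves orientation, $\det\bar\gamma=1$.

\emph{The holonomy forms.} Write $\Q^n=V_0\oplus V_1\oplus\dots\oplus V_4$, with $V_0=\Q^r$ and the other summands equal to $\Q^k$. Let $f$ be a holonomy form. Take $u\in V_i$ and $v\in V_l$, where $i\neq 0$ and $l\neq i$, and choose a spare index $s\in\{1,\dots,4\}\setminus\{i,l\}$. For $\lambda\in\Lambda$, the element of $\Gamma$ with $\lambda_i=\lambda$, $\lambda_s=\lambda^{-1}$ and all other parameters trivial has $j=0$. Its linear part acts as $\bar\lambda$ on $V_i$ and as the identity on $V_l$, so
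\[
f(u,v)=f(\bar\lambda u,v).
\]
By Lemma~\ref{lem:Lambda}\eqref{it:nofix}, the average of $\bar\lambda u$ over the finite group of linear parts is zero. Hence $f(u,v)=0$, and $f=f_0\oplus f_1\oplus\dots\oplus f_4$ with $f_i=f|_{V_i}$.

Since $\phi$ is onto, $\Gamma$ contains an element with $\delta=1$ and $j=1$. Its linear part permutes $V_1,\dots,V_4$ cyclically, so $f_1\cong f_2\cong f_3\cong f_4$. It acts on $V_0$ as $\tau$, and $\Gamma$ contains $N$, so Lemma~\ref{lem:N} gives $f_0=mI_r$ for some $m\in\Q_{>0}$. Thus $f\cong mI_r\oplus f_1^{\oplus 4}$, and Lemma~\ref{lem:four} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The UCC property in dimensions \texorpdfstring{$9$, $11$, $15$ and $19$}{9, 11, 15 and 19}}
The smaller examples use a building block of the manifolds of Hiller and Sah \cite{HillerSah}. Let $\omega=e^{2\pi i/3}$, $\mu=1/\sqrt{-3}$ and $E=\C/\Z[\omega]$. Since $3\mu$ and $\omega\mu-\mu$ lie in $\Z[\omega]$, the maps
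\[
\theta_{u,v}(z)=\omega^uz+v\mu
\]
define an action of $(\Z/3\Z)^2$ on $E$. The translations $\theta_{0,\pm1}$ have no fixed points. We will also use the standard fact that distinct isotypic components of a rational representation of a finite group are orthogonal for every invariant form.

\begin{lemma}\label{lem:eleven}
For each $\ell\geq 0$ there is an orientable flat manifold of dimension $n=11+4\ell$ whose holonomy forms are all projectively equivalent to $I_n$.
\end{lemma}
\begin{proof}
Let $\tau(x,y,z)=(z,x,y)$ and $S=G\rtimes\langle\tau\rangle$. The subgroup $S_0=\Z^3\rtimes\langle\tau\rangle$ has index four, and it acts on $E$ by $v\tau^e\mapsto\theta_{v_1+v_2+v_3,\,e}$. Induce this action up to $S$: let $X$ be the space of maps $\xi:S\to E$ with $\xi(s_0s)=s_0\xi(s)$ for all $s_0\in S_0$, and set $(s\xi)(s')=\xi(s's)$. Evaluation at $1,a,b,c$ identifies $X$ with $E^4$. The group $S$ acts by holomorphic isometries and permutes the four factors transitively.

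Next let $\mathcal H$ be the ring of Hurwitz quaternions. The unit $w=-\frac12(1+\qi+\qj+\qk)$ has order three, and conjugation by it permutes $\qi,\qj,\qk$ cyclically. By \eqref{eq:HW}, sending $a,b,c,\tau$ to $-\qi,-\qj,-\qk,w$ therefore defines a homomorphism $S\to\mathcal H^\times$. Let $S$ act on the torus $Y=((\mathcal H\otimes\R)/\mathcal H)^\ell$ by left multiplication.

We claim that $S$ acts freely on $\R^3\times X\times Y$. An element $s\neq1$ with a fixed point in $\R^3$ has finite order and lies outside $G$. Its image in $S/\Z^3\cong A_4$ has order three, so after conjugating we may assume that $s=v\tau^{\pm1}\in S_0$. Then $s^3$ is translation by $(v_1+v_2+v_3)(1,1,1)$, so $v_1+v_2+v_3=0$. Thus $s$ acts on $E$ as $\theta_{0,\pm1}$. Since $\xi\mapsto\xi(1)$ is $S_0$-equivariant, $s$ has no fixed point in $X$, proving the claim.

The quotient is a compact orientable flat $n$-manifold, with holonomy representation on $\Q^3\oplus\Q(\omega)^4\oplus(\mathcal H\otimes\Q)^\ell$. A translation $v\in\Z^3$ acts trivially on $\Q^3$ and by $(-1)^{v_1+v_2+v_3}$ on the last summand. On the four planes it acts by $\omega$ raised to the powers
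\[
v_1+v_2+v_3,\quad v_1-v_2-v_3,\quad -v_1+v_2-v_3,\quad -v_1-v_2+v_3,
\]
no two of which are proportional modulo $3$. These summands are therefore distinct isotypic components for $\Z^3$, and any holonomy form $f$ is the orthogonal sum of its restrictions to them.

On $\Q^3$ the form is a multiple of $I_3$, as in Lemma~\ref{lem:N}. On the four planes it restricts to equivalent forms, since $S$ permutes them transitively. For $x$ in the last summand, the vectors $x,\qi x,\qj x,\qk x$ are orthogonal and of equal length. Passing repeatedly to orthogonal complements shows that $f$ is a fourfold sum there too. Now apply Lemma~\ref{lem:four}.
\end{proof}

\begin{lemma}\label{lem:nine}
There is an orientable flat $9$-manifold whose holonomy forms are all projectively equivalent to $I_9$.
\end{lemma}
\begin{proof}
Write $\F_9=\F_3[\iota]$ with $\iota^2=-1$, put $\eta=1+\iota$, and set $\theta_p=\theta_{u,v}$ for $p=u+v\iota$. Let the additive group $\F_9$ act on $E^4$ by
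\[
p\cdot(z_1,z_2,z_3,z_4)=(\theta_pz_1,\ \theta_{\iota p}z_2,\ \theta_{\eta p}z_3,\ \theta_{\iota\eta p}z_4).
\]
For $p\neq0$, the elements $p,\iota p,\eta p,\iota\eta p$ span the four different $\F_3$-lines in $\F_9$. One of them is $\pm\iota$, so the action is free. The isometry
\[
\sigma(z_1,z_2,z_3,z_4)=(z_2,\bar z_1,z_4,\bar z_3)
\]
preserves orientation. Complex conjugation carries $\theta_p$ to $\theta_{-p}$, so $\sigma$ conjugates the action of $p$ to that of $\iota p$. Hence $\sigma$ descends to $E^4/\F_9$, and its mapping torus is an orientable flat $9$-manifold.

The holonomy representation is on $\Q\oplus\Q(\omega)^4$. The group $\F_9$ acts trivially on $\Q$, and acts on the four planes with four different lines as kernels. So these five summands are orthogonal for any holonomy form $f$. On each plane $f$ is a multiple of $|z|^2\cong\langle1,3\rangle$, and $\sigma$ makes the multiples agree in pairs. After rescaling,
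\[
f\cong\langle1\rangle\oplus m_1g\oplus m_2g,\qquad g=\langle1,1,3,3\rangle .
\]
The form $g$ is the norm of the quaternion algebra $(-1,-3)_\Q$. Being positive definite of rank four, it represents every positive rational by the Hasse--Minkowski theorem \cite[Chapter~IV]{Serre}. Multiplicativity of the norm then gives $m_ig\cong g$. Thus $f\cong\langle1\rangle\oplus\langle1,3\rangle^{\oplus4}$, and Lemma~\ref{lem:four} applies.
\end{proof}

\end{document}
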